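\documentclass[aps,prl,reprint,longbibliography]{revtex4-1}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sound damping far below the Landau rate in a cold two-dimensional Bose superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The damping of sound in a two-dimensional Bose superfluid is usually compared with the Landau rate, which neglects collisions among thermal phonons. Here we solve the kinetic equation with the full three-phonon collision integral, at weak coupling and low temperature, and obtain the damping and dispersion of sound in closed form. Collisions cancel Landau damping at leading order, over a frequency range that extends far into the nominally collisionless regime. The remaining rate is set by the fifth-order term of the Bogoliubov spectrum. Up to logarithms, it varies as $\omega^{3/4}$ and then as $\omega^{3/2}$, and in between the quality factor peaks at about $\mu/k_{\rm B}T$ times its Landau value.
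\end{abstract}

\maketitle

The attenuation of sound reveals how the excitations of a quantum fluid interact. When the spectrum is convex, a sound wave loses energy to the thermal phonons that travel in phase with it, a process known as Landau damping \cite{Pitaevskii97}. These phonons also collide with each other, and studies of liquid helium have shown that their small-angle collisions shape the passage to hydrodynamics \cite{Khalatnikov,Maris77}.

Box traps make these questions accessible in two dimensions (2D). Ville \emph{et al.} measured the speed and the quality factor $Q$ of sound in a uniform Bose gas \cite{Ville18}. The speed followed two-fluid theory \cite{Ozawa14}, and $Q$ was close to the Landau prediction \cite{Chung09} except in the coldest samples, where it was larger. The authors suggested the neglect of collisions as a possible cause. Later work observed both hydrodynamic sound modes \cite{Christodoulou21} and addressed collisionless sound \cite{Ota18,Cappellaro18}, vortex dynamics \cite{Wu20} and classical-field dynamics \cite{Singh20}.

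At low temperature, the closest result is due to Castin, Serafin and Sinatra \cite{Castin23}. They found that the fourth order of perturbation theory overtakes the golden rule in 2D. By regularizing that order by hand, they estimated a long-wavelength rate about three times below the Landau rate. Separately, Zakharov and Schulman showed that three-wave collisions with the Kadomtsev--Petviashvili (KP) dispersion, which describes nearly collinear phonons in 2D, have infinitely many invariants \cite{Zakharov80}. The consequences for homogeneous thermalization were studied recently \cite{Kolluru26}. To our knowledge, these invariants have not been used to calculate the damping of sound.

In this Letter, we show that one of the invariants removes Landau damping at leading order, and we calculate the rate that remains. The suppression is not a fixed factor. It depends on frequency and grows without bound as the temperature decreases. Our result is an asymptotic solution of the kinetic equation, with no relaxation-time approximation and no adjustable parameter.

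We consider an infinite uniform gas of density $n$, coupling $g=\hbar^2\tilde g/m$ and chemical potential $\mu=gn=mc_{\rm B}^2$. We set $\hbar=m=c_{\rm B}=k_{\rm B}=1$, so that $T$ stands for $k_{\rm B}T/\mu$. Excitations have energy $E_k=k(1+k^2/4)^{1/2}$, velocity $v=dE_k/dk$ and occupation $N_k=(e^{E_k/T}-1)^{-1}$. A sound wave of frequency $\omega\ll T$ shifts the energy of a phonon moving at an angle $\theta$ by $S\,\delta n/n$, with $S=k\cos\theta+k^2/2E_k$. Khalatnikov's kinetic equations \cite{Khalatnikov} give the energy damping rate
\begin{equation}
\Gamma=\tilde g\,\omega^2\,{\rm Re}\,\langle S|\,[C-i\omega(1-v\cos\theta)]^{-1}|S\rangle .
\label{rate}
\end{equation}
Here $C$ is the linearized three-phonon collision operator, and the scalar product has the measure $N_k(1+N_k)\,d^2k/(4\pi^2T)$. As in Ref.~\cite{Ville18}, $Q=2\omega/\Gamma$. For $C\to0$ and $T\ll1$ one recovers the Landau value \cite{Chung09}
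\begin{equation}
Q_{\rm L}=\frac{8}{\sqrt3\,\pi\,\tilde g\,T^2}.
\end{equation}
Since $C\propto\tilde g$, the ratio $Q/Q_{\rm L}$ depends only on $T$ and on
\begin{equation}
\lambda=\frac{4\pi}{\sqrt3}\,\frac{\omega}{\tilde g\,T}.
\end{equation}
We take $\tilde g\to0$ at fixed $T$ and $\lambda$, which is the limit described by Eq.~(\ref{rate}), and then expand for $T\ll1$. Thermal phonons collide at a rate $\sim\tilde gT^3$, so the usual collisionless condition reads $\lambda\gg T^2$. The details of each step below are in the Supplemental Material.

We first show how the cancellation arises. A phonon is resonant with the wave when $\theta=\pm\alpha(k)$, where $v\cos\alpha=1$. We label it by
\begin{equation}
x=\frac{\theta+\alpha(k)}{\sqrt3\,T},\qquad y=\frac{\theta-\alpha(k)}{\sqrt3\,T}.
\label{xy}
\end{equation}
At leading order $u\equiv x-y=k/T$ and $1-v\cos\theta=\frac32T^2xy$. Every collision then has the form $(x_1,x_2)+(x_2,x_3)\leftrightarrow(x_1,x_3)$, so that $F(y)-F(x)$ is a collision invariant for any function $F$ \cite{Zakharov80}. With $\mathcal C$ the rescaled collision operator, Eq.~(\ref{rate}) becomes $Q_{\rm L}/Q={\rm Re}\,R$, where
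\begin{equation}
R=\frac{3}{2\pi^3}\,(u,\psi),\qquad \Big(\frac{\mathcal C}{\lambda}-ixy\Big)\psi=u .
\label{reduced}
\end{equation}
We use the bilinear product $(\phi,\psi)=\int_{x>y}dx\,dy\,w(u)\,\phi\psi$, with $w=s^2/|u|$ and $s(u)=u/[2\sinh(u/2)]$.

Without collisions, the causal solution of Eq.~(\ref{reduced}) is
\begin{equation}
\psi=\phi_0+\pi[\delta(y)+\delta(x)],\qquad \phi_0=\frac iy-\frac ix,
\end{equation}
where the poles are principal values. The delta functions give $R=1$, but their sum is not a collision invariant. In contrast, $\phi_0$ is one. It therefore solves Eq.~(\ref{reduced}) \emph{for every value of $\lambda$}. It also gives $(u,\phi_0)=0$, because the principal-value integral over $\theta$ vanishes at each $k$. We find below that $\phi_0$ is the solution selected by collisions, so that the damping vanishes at this order.

The actual damping comes from the $k^5$ term of $E_k$, which breaks the invariants. Consider two of the three phonons in a collision. At leading order they share one coordinate. Call its values $\eta$ and $\eta'$, and call their other coordinates $\eta+\xi$ and $\eta'+\xi'$. At the next order we find
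\begin{equation}
\eta-\eta'=\varepsilon\,\xi\xi'(\xi-\xi'),\qquad \varepsilon=T^2/3 .
\label{jump}
\end{equation}
A nearly resonant phonon, $|\eta|\ll1$, thus passes its small coordinate on through many collisions. Its detuning $\xi\eta$ changes sign at random, while $\eta$ diffuses slowly.

This diffusion smooths the poles of $\phi_0$ over a layer of width $\eta_0\ll1$. There $\psi\simeq F(y)-F(x)$, with $F\to i/\eta$ outside the layer. The Fourier transform of $F$, written $\pi U(p)$ for $p>0$, obeys
\begin{equation}
\frac{d}{dp}\Big[(\sigma\lambda-iG)\frac{dU}{dp}\Big]=\Big(\frac{\varepsilon^2D}{\lambda}\,p^2-i\varepsilon b\Big)U,
\label{ode}
\end{equation}
with $U(0)=1$, $U(\infty)=0$ and $G(p)=2\ln p+O(1)$. The constants $D$, $b$ and $\sigma$ describe the diffusion of $\eta$, the mean detuning and the random motion of $\xi$, respectively. The collision integral gives
\begin{align}
D&=(2\pi)^{10}/2310\simeq4.151\times10^4,\nonumber\\
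b&=60\,\zeta(5)-12\pi^2\zeta(3)\simeq-80.15,\label{constants}\\
\sigma&\simeq1.27\qquad(1.263<\sigma<1.287).\nonumber
\end{align}

To logarithmic accuracy, $G$ can be replaced by $\Lambda=2\ln(1/\eta_0)$, where $\eta_0=|\varepsilon^2D/\lambda A|^{1/4}$ and $A=\sigma\lambda-i\Lambda$. Then $U$ is a parabolic cylinder function, and we obtain our main result,
\begin{equation}
R=\frac{3}{\pi^2}\,A^{3/4}\Big(\frac{\varepsilon^2D}{\lambda}\Big)^{1/4}\,
\frac{\Gamma_{\rm E}\big(\frac34-\frac{i\kappa}{4}\big)}{\Gamma_{\rm E}\big(\frac14-\frac{i\kappa}{4}\big)},
\label{main}
\end{equation}
where $\kappa=b\,(\lambda/DA)^{1/2}$ and $\Gamma_{\rm E}$ is Euler's function. It holds in the window
\begin{equation}
T^4\ll\lambda\ll T^{-2},\quad\text{i.e.}\quad \tilde g\,T^5\ll\omega\ll\tilde g/T .
\label{window}
\end{equation}
Up to logarithms, its relative corrections are of order $|R|$ and $1/|A|$, and both tend to zero in this window. The quality factor is $Q=Q_{\rm L}/{\rm Re}\,R$. The speed of sound is $c/c_{\rm B}=1+{\rm Im}\,R/Q_{\rm L}$, apart from frequency-independent terms. As anticipated, $R\to0$ when $\varepsilon\to0$ at fixed $\lambda$.

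In the upper part of the window, $\lambda\gg\Lambda$, the logarithm drops out. Restoring units, we find
\begin{equation}
R\simeq(2.8+0.7\,i)\Big(\frac{\hbar\omega\,k_{\rm B}T}{\tilde g\,\mu^2}\Big)^{1/2}.
\label{upper}
\end{equation}
The damping rate is thus $\Gamma\simeq3.8\,\tilde g^{1/2}T^{5/2}\omega^{3/2}$, instead of the linear Landau law. The Landau rate is reached only for $\lambda\gg T^{-2}$, when a single jump (\ref{jump}) exceeds the collisional width $1/\lambda$ of the resonance. This condition is more demanding than the usual one by a factor $\sim(\mu/k_{\rm B}T)^4$. For example, at $T=0.05$ and $\lambda=10$, $\omega$ is about a hundred times the collision rate of a phonon of energy $3T$, yet Eq.~(\ref{main}) gives $Q\approx6\,Q_{\rm L}$.

In the lower part of the window, $\lambda\ll\Lambda$, we find
\begin{equation}
Q_{\rm L}/Q\simeq0.32\,T\,\Lambda^{3/4}\lambda^{-1/4},
\label{lower}
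\end{equation}
so that $Q$ increases with frequency. It therefore has a maximum between the regimes (\ref{lower}) and (\ref{upper}). This lies near $\hbar\omega\approx0.02\,\Lambda\,\tilde g\,k_{\rm B}T$, where $\Lambda\simeq2\ln(1/T)$, and its height is
\begin{equation}
Q_{\max}\simeq\frac{1.3\,Q_{\rm L}}{T\sqrt\Lambda}\simeq\frac{1.4}{\tilde g}\,
\frac{(\mu/k_{\rm B}T)^3}{\sqrt{\ln(\mu/k_{\rm B}T)}} .
\label{qmax}
\end{equation}
The best quality factor in the window thus grows almost as $T^{-3}$, whereas Landau damping allows only $T^{-2}$.

We now relate these results to earlier work. The parameter that controls the failure of the Landau rate, $1/(\lambda T^2)\sim\tilde g/(\omega T)$, grows as $T^{-2}$ at fixed $\omega/T$. This agrees with the ratio of fourth to second order found in Ref.~\cite{Castin23}. Equation~(\ref{main}) gives the damping when this parameter is large, without any regularization. Our order of limits requires, however, that phonon linewidths be small compared with the $k^5$ term of the spectrum, i.e. $\tilde g\ll T^2$. We do not settle the limit $T\to0$ at fixed $\tilde g$ considered in that reference.

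In the experiment of Ref.~\cite{Ville18}, the run at $0.37$ times the critical temperature has $\lambda\approx1$, so collisions cannot be neglected there. The excess of $Q$ seen in the coldest samples has the sign that we predict. All of these data have $k_{\rm B}T\gtrsim\mu$, however, and our expansion cannot be fitted to them. A quantitative test needs colder, larger and more weakly interacting samples, or a numerical solution of Eq.~(\ref{rate}). We have not made such a test.

In conclusion, we have calculated the damping and dispersion of sound in a cold 2D Bose superfluid, including the collisions between thermal phonons. Over a range of frequencies whose width scales as $(\mu/k_{\rm B}T)^6$, sound is damped only because the phonon gas departs from KP dynamics. It would be useful to follow the maximum of $Q$ up to $k_{\rm B}T\sim\mu$, where present experiments operate.

\onecolumngrid
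\section*{Supplemental Material}

\subsection*{Kinetic equation}

The phonon distribution $f$ obeys a Boltzmann equation with the local energy $\mathcal E=E_k(n)+{\bf k}\cdot{\bf v}_s$. It is coupled to \cite{Khalatnikov}
\[
\partial_tn+\nabla\cdot\Big(n{\bf v}_s+\int_{\bf k}{\bf k}f\Big)=0,\qquad
\partial_t{\bf v}_s+\nabla\Big(gn+\int_{\bf k}f\,\partial_nE_k\Big)=0,
\]
where $\int_{\bf k}=\int d^2k/4\pi^2$ and $n=1/\tilde g$ in our units. For a wave of wave number $q$ and amplitude $a=\delta n/n$, we have $v_s=a$ and $\omega=q$ at lowest order in $\tilde g$. Hence $\delta\mathcal E=aS$.

Write $f=(e^{\mathcal E/T}-1)^{-1}+N_k(1+N_k)\Psi/T$. The first term cancels the collision integral, so $K\Psi=-i\omega aS$ with $K=C-i\omega(1-v\cos\theta)$. Adding the first fluid equation, divided by $n$, to the second gives
\begin{equation}
\omega-q=-\frac i2\,\tilde g\,q^2\langle S|K^{-1}|S\rangle
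+\frac{\tilde gq}{2}\Big[\int_{\bf k}N_k\,n^2\partial_n^2E_k-\langle S|S\rangle\Big].
\tag{S1}
\end{equation}
The bracket is real, of order $T^3$ and independent of $q$. With $\Gamma=-2\,{\rm Im}\,\omega$ we obtain Eq.~(\ref{rate}).

The collision operator is defined by the golden rule,
\[
\langle\Psi|C|\Psi\rangle=\frac1{2T}\int_{{\bf k}_1}\!\int_{{\bf k}_2}2\pi|V|^2\,\delta(E_1+E_2-E_3)\,N_1N_2(1+N_3)\,|\Psi_1+\Psi_2-\Psi_3|^2 ,
\]
with ${\bf k}_3={\bf k}_1+{\bf k}_2$ and, at small wave numbers, $|V|^2=\frac98\tilde g\,k_1k_2k_3$ \cite{Castin23}.

At leading order, $\alpha=\sqrt3k/2$, $S=3Tu/2$ and $d^2k=\sqrt3\,T^3u\,dx\,dy$. The scalar product is therefore $\sqrt3T^2/4\pi^2$ times that of Eq.~(\ref{reduced}). Energy conservation fixes the angle between ${\bf k}_1$ and ${\bf k}_3$ to $\pm\sqrt3k_2/2$, where the angular derivative of the energy defect has modulus $\sqrt3k_1k_3/2$. This gives the collision rule stated in the text, and
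\[
\tfrac12\,d^2k_1d^2k_2\,\delta(E_1+E_2-E_3)\to2T^3dx_1dx_2dx_3,\qquad
k_1k_2k_3N_1N_2(1+N_3)=T^3s_{12}s_{23}s_{13},
\]
with $s_{ij}=s(x_i-x_j)$. Thus $C=\nu\,\mathcal C$, where $\nu=3\sqrt3\,\tilde gT^3/8\pi$ and
\begin{equation}
(\phi,\mathcal C\psi)=\int_{x_1>x_2>x_3}dx_1dx_2dx_3\;s_{12}s_{23}s_{13}\,
(\phi_{12}+\phi_{23}-\phi_{13})(\psi_{12}+\psi_{23}-\psi_{13}).
\tag{S2}
\end{equation}
Here $\psi_{ij}=\psi(x_i,x_j)$. It follows that $K=\frac32\omega T^2(\mathcal C/\lambda-ixy)$ with $\lambda=3\omega T^2/2\nu$, and
\[
\tilde g\,\omega\langle S|K^{-1}|S\rangle=\frac{3\sqrt3}{8\pi^2}\,\tilde gT^2\,(u,\psi)=\frac{2R}{Q_{\rm L}}.
\]

Two checks fix the normalization. Without collisions, $(u,\psi)=2\pi\int_0^\infty s^2du=2\pi^3/3$, so $R=1$. The loss term of (S2) gives the rate $\nu\,u(u^2+4\pi^2)/6$, which is the golden-rule result in Eq.~(23) of Ref.~\cite{Castin23}.

\subsection*{Collision geometry beyond the KP approximation}

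With the exact $\alpha(k)$ in Eq.~(\ref{xy}), the detuning
\[
1-v\cos\theta=2v\sin\frac{\theta+\alpha}2\,\sin\frac{\theta-\alpha}2
\]
vanishes exactly on the lines $x=0$ and $y=0$. From $\tan^2\alpha=v^2-1$ we get
\[
\alpha(k)=\frac{\sqrt3}{2}k-\frac{5\sqrt3}{48}k^3+O(k^5).
\]

In the triangle formed by the three wave vectors, let $\beta_1$ and $\beta_2$ be the angles opposite to $k_1$ and $k_2$, and let $\beta_3=\beta_1+\beta_2$. The law of sines gives $\beta_i=\arcsin(\varrho k_i)$ with a common $\varrho$. Put $\Sigma_l=k_3^l-k_1^l-k_2^l$. The relations $\beta_3=\beta_1+\beta_2$ and $E_3=E_1+E_2$ read
\[
\Sigma_1+\frac{\varrho^2}{6}\Sigma_3+\frac{3\varrho^4}{40}\Sigma_5+\dots=0,\qquad
\Sigma_1+\frac18\Sigma_3-\frac1{128}\Sigma_5+\dots=0.
\]
At leading order $\Sigma_5/\Sigma_3=5P/3$, with $P=k_1^2+k_1k_2+k_2^2$. Subtracting the two relations gives $\varrho^2=\frac34-\frac P2$. Hence, to third order,
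\[
e_i\equiv\beta_i-\alpha(k_i)=\frac{\sqrt3}{6}k_i(k_i^2-P),\qquad
e_1=e_2=-e_3=-\frac{k_1k_2k_3}{2\sqrt3}.
\]

Orient the collision so that $\theta_1=\theta_3+\beta_2$ and $\theta_2=\theta_3-\beta_1$. The three pairs of nearly equal coordinates then differ as follows, with $u_i=k_i/T$:
\[
\begin{array}{ccc}
\text{phonons}&(\xi,\xi')&\sqrt3\,T\,(\eta-\eta')\\[2pt]
1,3&(-u_1,-u_3)&e_3-e_1\\
1,2&(u_1,-u_2)&e_1+e_2\\
2,3&(u_2,u_3)&e_2-e_3
\end{array}
\]
In each case $\eta-\eta'=\varepsilon j$ with $j=\xi\xi'(\xi-\xi')$, which is Eq.~(\ref{jump}).

Part of this jump can be removed by a change of labels. Define
\[
M(\xi,\xi')=s(\xi)s(\xi')s(\xi-\xi'),\qquad h(\xi)=\tfrac14\xi(\xi^2-4\pi^2),
\]
and set $\bar x=x+\varepsilon h(u)$, $\bar y=y-\varepsilon h(u)$. To first order in $\varepsilon$, the detuning and the jump become
\[
xy=\bar x\bar y+\varepsilon\,uh(u),\qquad \varepsilon\bar j=\varepsilon\,[\,j-h(\xi)+h(\xi')\,].
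\]
We show in the last section that the new jump has zero mean for every $\xi$:
\begin{equation}
\int d\xi'\,M(\xi,\xi')\,\bar j(\xi,\xi')=0.
\tag{S3}
\end{equation}

\subsection*{Solution in the resonance layer}

We extend all functions by $\psi(\bar y,\bar x)=-\psi(\bar x,\bar y)$. The two resonance lines then form a single layer, $\bar x\simeq\xi\in\mathbb R$ and $\bar y=\eta$ with $|\eta|\ll1$. Keeping in (S2) the collisions with one coordinate in the layer gives
\begin{equation}
(\psi,\mathcal C\psi)=\frac12\int d\eta\,d\xi\,d\xi'\;M\,\big[\psi(\xi,\eta)-\psi(\xi',\eta-\varepsilon\bar j)\big]^2 .
\tag{S4}
\end{equation}
For $\varepsilon=0$ this form acts at fixed $\eta$, through the operator $(Lf)(\xi)=\int d\xi'M\,[f(\xi)-f(\xi')]$. The kernel of $L$ consists of the constants.

We write $\psi=F(\bar y)-F(\bar x)+\psi_1$ with $F$ odd, and define $W(\eta)=1+i\eta F(\eta)$. The source that drives $\psi_1$ is
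\begin{equation}
u+i\bar x\bar y\,[F(\bar y)-F(\bar x)]=\bar xW(\bar y)-\bar yW(\bar x),
\tag{S5}
\end{equation}
which reduces to $\xi W(\eta)$ in the layer. The jumps add no source at first order in $\varepsilon$, because of (S3). Since $w\xi=s^2\sgn\xi$, we obtain
\[
\psi_1=\lambda\,\chi(\xi)\,W(\eta),\qquad L\chi=s^2\sgn\xi,\qquad \chi\text{ odd}.
\]

The function $F$ is fixed by projecting Eq.~(\ref{reduced}) on $\phi=\Phi(\bar y)-\Phi(\bar x)$, for arbitrary $\Phi$. There are four contributions.

(a) By (S4), $(\phi,\mathcal C\psi)=\varepsilon^2D\int\Phi'F'd\eta$, with $D=\frac12\iint M\bar j^{\,2}$. The cross term with $\psi_1$ vanishes by (S3).

(b) The source (S5) gives
\[
\int d\eta\,\Phi(\eta)\int d\xi\,w(\xi-\eta)\,\big\{(\xi-\eta)W(\eta)+\eta\,[W(\eta)-W(\xi)]\big\}.
\]
The first term vanishes by parity. The second equals $\int\Phi\,\eta\,\hat GW\,d\eta$, where $\hat G$ multiplies Fourier components by $G(p)=\int_{\mathbb R}w(u)(1-\cos pu)\,du$. Since $w\simeq1/|u|$ at small $u$, we have $G=2\ln|p|+O(1)$ at large $p$.

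(c) The correction $\psi_1$ gives $i(\phi,\bar x\bar y\,\psi_1)=i\sigma\lambda\int\Phi\,\eta W d\eta$, with $\sigma=\int s^2\sgn\xi\;\chi\,d\xi$.

(d) The shift of the detuning gives $i\varepsilon(\phi,uh\,\psi)=i\varepsilon b\int\Phi F\,d\eta$, with $b=\int s^2\sgn\xi\;h\,d\xi$.

Equating (a), divided by $\lambda$, to the sum of the other three yields
\begin{equation}
-\frac{\varepsilon^2D}{\lambda}F''-i\varepsilon bF=i\eta\,(\sigma\lambda-i\hat G)\,W .
\tag{S6}
\end{equation}
With $F=\int\hat Fe^{ip\eta}dp/2\pi$, we have $\eta\to i\partial_p$ and $\hat W=2\pi\delta(p)-\hat F'$. For $p>0$, (S6) is then Eq.~(\ref{ode}). The transform of $i/\eta$ is $\pi\sgn p$, so matching to $\phi_0$ outside the layer requires $U(0)=1$.

The product $(u,\psi)$ receives contributions from outside the layer, so we evaluate it by reciprocity. Take $\phi=\bar\phi_0\equiv i/\bar y-i/\bar x$, which satisfies $-i\bar x\bar y\,\bar\phi_0=u$ and $(\bar\phi_0,u)=0$. Projecting Eq.~(\ref{reduced}) on it gives
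\[
(u,\psi)=-\frac1\lambda(\bar\phi_0,\mathcal C\psi)+i\varepsilon\,(\bar\phi_0,uh\,\psi).
\]
Both terms on the right are dominated by the layer. Using (a) and (d) with $\Phi=i/\eta$, we find
\begin{equation}
(u,\psi)=\pi\int_0^\infty\Big(\frac{\varepsilon^2D}{\lambda}p^2-i\varepsilon b\Big)U\,dp .
\tag{S7}
\end{equation}

Now replace $\sigma\lambda-iG$ by the constant $A$. By Eq.~(\ref{ode}), (S7) equals $-\pi AU'(0)$. In the variable $z=(\varepsilon^2D/\lambda A)^{1/4}p$, Eq.~(\ref{ode}) reads $U_{zz}=(z^2-i\kappa)U$. We have $0\le\arg z\le\pi/8$, and the decaying solution satisfies \cite{DLMF}
\[
-\frac{U_z(0)}{U(0)}=2\,\mathcal G(\kappa),\qquad
\mathcal G(\kappa)=\frac{\Gamma_{\rm E}(\frac34-\frac{i\kappa}4)}{\Gamma_{\rm E}(\frac14-\frac{i\kappa}4)} .
\]
Multiplying $(u,\psi)$ by $3/2\pi^3$ gives Eq.~(\ref{main}).

\subsection*{Size of the neglected terms}

The derivation is a matched asymptotic expansion. We estimate its remainders by power counting, up to logarithms, using $|R|\sim|A|\eta_0$.

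(i) \emph{Higher corrections to $\psi_1$.} In the layer, the detuning enters with the weight $w\,\xi\eta=\eta\,s^2\sgn\xi$. We show below that $L$ has a gap with respect to the weight $s^2$. Each further iteration therefore brings a factor $\lambda\eta_0\lesssim|R|$, even though soft phonons collide slowly.

(ii) \emph{Expansion in the jump.} Its parameter is $\varepsilon/\eta_0=\eta_0(\lambda|A|/D)^{1/2}\lesssim|R|$.

(iii) \emph{Two coordinates in the layer.} Such configurations, including phonons with $u\lesssim\eta_0$, are a fraction $O(\eta_0)$ of the integrals $D$, $b$ and $\sigma$. They matter only in (b), where we kept them.

(iv) \emph{Boundary condition.} For $p\ll1/\eta_0$ the terms in $\varepsilon$ are negligible, and $\psi-\phi_0$ solves the homogeneous equation. It is even in $\theta$, and at large $p$ it carries the constant flux $J=-(\sigma\lambda-iG)\hat F'$. By (S7), $J$ is of order $R$.

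If $J$ were zero, this homogeneous solution would dissipate nothing. It would then be a collision invariant annihilated by $xy$. The only such invariant is $\delta(y)-\delta(x)$, which is odd in $\theta$. Hence $\psi-\phi_0$ is proportional to $J$.

For $\lambda\lesssim1$, it changes $U(0)$ by $J$ times an integral over $p\lesssim1$ that contains no large parameter. For $\lambda\gg1$, phonons are ballistic up to $p\sim\lambda$, and the change is of order $J\lambda/|A|$. In both cases $U(0)=1+O(R)$.

(v) \emph{Regular corrections.} The remaining corrections to $S$, $|V|^2$, the measure and the detuning are smooth factors $1+O(T^2)$. They move neither the resonance nor the collision manifold, and they change $A$, $D$, $b$ and $U(0)$ by relative amounts $O(T^2)$. Large angles add the exact principal-value integral of $S^2/(1-v\cos\theta)$. This contributes an imaginary term $O(T)$ to $R$ that is independent of $\omega$. Like the bracket in (S1), it only shifts the speed by a constant.

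(vi) \emph{Constant logarithm.} For $p\sim1/\eta_0$ we have $G-\Lambda=O(1)$, which gives a relative error $O(1/|A|)$.

All these errors vanish when $\eta_0\to0$ and $\lambda\eta_0\to0$. These two conditions are the window (\ref{window}).

\subsection*{Evaluation of the constants}

For a polynomial $f$ with $f(t)=f(\xi-t)$ and $f(0)=0$, the addition formula for $\coth$ gives
\[
\int_{\mathbb R}\frac{f(t)\,dt}{4\sinh\frac t2\,\sinh\frac{\xi-t}2}
=\frac{1}{2\sinh\frac\xi2}\Big[\int_0^\xi f\,dt+2\int_0^\infty\frac{f(t)-f(-t)}{e^t-1}\,dt\Big].
\]
Let $Z=\xi'(\xi-\xi')$ and $I_l=\int d\xi'\,s(\xi')s(\xi-\xi')Z^l$. We obtain
\[
I_0=s\,\frac{\xi^2+4\pi^2}{6},\qquad I_1=s\,\frac{\xi^4-16\pi^4}{30},\qquad
I_2=s\Big(\frac{\xi^6}{140}+\frac{4\pi^4\xi^2}{15}+\frac{32\pi^6}{21}\Big).
\]
We also use $\int_0^\infty s^2\xi^l\,d\xi=(l+2)!\,\zeta(l+2)$.

\emph{Proof of (S3).} The weight $M$ is symmetric under $\xi'\to\xi-\xi'$. Symmetrizing replaces $\xi'$ by $\xi/2$ and $\xi'^3$ by $(\xi^3-3\xi Z)/2$. Since $j=\xi Z$, it replaces $\bar j$ by $\frac18\xi\,[5Z-(\xi^2-4\pi^2)]$. The mean of this expression vanishes because $I_1/I_0=(\xi^2-4\pi^2)/5$.

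\emph{Values of $D$ and $b$.} By (S3) and the antisymmetry of $j$,
\[
D=\frac12\int s\,\xi^2I_2\,d\xi-\int s\,\xi hI_1\,d\xi=(2\pi)^{10}\Big(\frac1{1155}-\frac1{2310}\Big).
\]
Directly, $b=\frac12\int_0^\infty s^2\xi(\xi^2-4\pi^2)\,d\xi=60\,\zeta(5)-12\pi^2\zeta(3)$.

\emph{Spectrum of $L$.} We use the reduction of such kernels to a P\"oschl--Teller problem, known from Fermi liquids \cite{Brooker68} and one-dimensional quantum liquids \cite{Lin13}. We have $Lf=s\,[I_0f-s*(sf)]$, and the Fourier transform of $s$ is $\pi^2{\rm sech}^2t$, where $t/\pi$ is conjugate to $\xi$. On the transform of $sf$, the bracket acts as
\[
\frac{\pi^2}{6}\big(-\partial_t^2+4-6\,{\rm sech}^2t\big).
\]
The spectrum of the operator in parentheses is $\{0,3\}\cup[4,\infty)$, which gives the gap used in (i).

The Legendre functions $P_l^2(\tanh t)$ solve $(-\partial_t^2+4)\varphi=l(l+1)\,{\rm sech}^2t\;\varphi$. They are the transforms of $s\,\Pi_l$, where $\Pi_l$ is the orthogonal polynomial of degree $l-2$ for the weight $sI_0$. Therefore
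\[
L\Pi_l=\Big[1-\frac{6}{l(l+1)}\Big]sI_0\,\Pi_l .
\]

\emph{Value of $\sigma$.} Expanding $\chi$ in this complete basis gives
\[
\sigma=\sum_{l=3,5,\dots}c_l\Big[1+\frac{6}{l(l+1)-6}\Big],\qquad
c_l=\frac{\big(\int s^2\sgn\xi\;\Pi_l\,d\xi\big)^2}{\int sI_0\,\Pi_l^2\,d\xi}.
\]
Parseval's identity and Binet's formula for the trigamma function give
\[
\sum_lc_l=6\int\frac{s^2\,d\xi}{\xi^2+4\pi^2}=\pi^2-9 .
\]
With $X=\xi/2\pi$, the first odd polynomials are $X$, $X^3-X$ and $X^5-\frac{55}{13}X^3+\frac{332}{143}X$. They give $c_3=0.35508$, $c_5=0.12380$ and $c_7=0.06162$. The other $c_l$ are nonnegative and sum to $0.32910$. Hence
\[
0\le\sigma-\big(\pi^2-9+c_3+\tfrac14c_5+\tfrac3{25}c_7\big)\le\frac{0.32910}{14},
\]
which is the interval in Eq.~(\ref{constants}).

\emph{Limiting forms.} Let $r=\sigma\lambda/\Lambda$ and $\kappa_0=b/\sqrt{\sigma D}\simeq-0.349$. Equation~(\ref{main}) becomes
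\[
R=2.66\,T\sqrt\Lambda\;Y(r),\qquad
Y(r)=r^{-1/4}(r-i)^{3/4}\,\mathcal G\Big(\kappa_0\sqrt{\frac r{r-i}}\Big).
\]
With $\tau=-i\kappa/4$, the Taylor series of the gamma functions gives
\[
\mathcal G=0.3380\,\exp\big(\pi\tau-7.33\,\tau^2+20.7\,\tau^3-63.3\,\tau^4+\dots\big).
\]
In particular $\mathcal G(\kappa_0)\simeq0.344+0.092\,i$. The limits $r\to\infty$ and $r\to0$ yield Eqs.~(\ref{upper}) and (\ref{lower}). In between we have
\[
\begin{array}{c|cccccc}
r&0.05&0.10&0.15&0.20&0.30&1\\ \hline
{\rm Re}\,Y&0.315&0.292&0.286&0.287&0.295&0.390
\end{array}
\]
The minimum, ${\rm Re}\,Y\simeq0.286$ near $r=0.17$, gives Eq.~(\ref{qmax}).

\twocolumngrid
\end{document}
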